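\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[margin=1.2in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{LE}[theorem]{Lemma}
\newtheorem{QU}[theorem]{Question}
\newcommand{\conv}{\mathrm{conv}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ent}{\mathbb{H}}
\newcommand{\1}{\mathbf{1}}

\title{Cube-ideal set-systems beyond the sphere-covering bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Abdi, Cornu\'ejols, Dadush and Dalirrooyfard showed that a cube-ideal set-system in $\{0,1\}^n$ with connectivity $\lambda\geq3$ has at least $2^{(1-H(1/\lambda))n}$ points. We raise this exponent by a small explicit amount for every $\lambda\geq 3$. We disprove their conjecture that the VC dimension is at least $(1-2/\lambda)n+1$: it can stay below $5n/6$ however large $\lambda$ is. We also prove their conjecture on faces up to a logarithmic factor in the exponent. Applications to perfect matchings in cubic graphs and to strong orientations of mixed graphs follow.
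\end{abstract}

\section{Introduction}

Call $x_i$ and $1-x_i$ the \emph{literals} of the variable $x_i$. A \emph{generalized set covering (GSC)} inequality requires a sum of literals of distinct variables to be at least $1$. The indices of these variables form its \emph{support}. A set-system $S\subseteq\{0,1\}^n$ is \emph{cube-ideal} if GSC inequalities cut $\conv(S)$ out of $[0,1]^n$. Its \emph{connectivity} is the smallest size of the support of a GSC inequality valid for $S$. We write $\log$ for $\log_2$, and $H:[0,1]\to[0,1]$ for the binary entropy function.

Abdi, Cornu\'ejols, Dadush and Dalirrooyfard [\cite{ACDD}, Theorem 1.1] proved that $|S|\geq 2^{(1-H(1/\lambda))n}$ if $S$ is cube-ideal with connectivity $\lambda\geq3$. We know of no later improvement. Theirs is a sphere-covering bound, and it uses only the inclusion $\conv(S)\supseteq[\frac1\lambda,1-\frac1\lambda]^n$. By also using that restrictions of $S$ are cube-ideal, we show that the exponent is never tight.

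\begin{theorem}[proved in \S\ref{sec:size}]\label{size}
Let $S\subseteq\{0,1\}^n$ be cube-ideal with connectivity $\lambda\geq3$. Then
$$|S|\geq 2^{(1-H(1/\lambda)+c/\lambda)n},\qquad\text{where } c=10^{-8}.$$
\end{theorem}

The constant $c$ is small and has not been optimized. The bound for connectivity $2$ in [\cite{ACDD}, Theorem 1.4] is obtained by reduction to connectivity at least $3$, so it improves in the same way.

What about faces? Suppose that the minimal face $F$ of $\conv(S)$ containing $\frac1\lambda\1$ has dimension $d$. Theorem 1.2 of \cite{ACDD} gives exponentially many points in $F$ when $d$ is linear in $n$, with an exponent that is $O(d^2/n)$ for fixed $\lambda$. Conjecture 1.5 there asks for the exponent $\Omega(d)$ in all cases. We obtain $\Omega(d/\log(2n/d))$, and we need no assumption on connectivity. Let $m(F)\leq n$ be the number of distinct functions among the restrictions of $x_1,\ldots,x_n$ to $F$.

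\begin{theorem}[proved in \S\ref{sec:faces}]\label{faces}
Let $S\subseteq\{0,1\}^n$ be cube-ideal, let $k\geq2$ be an integer, and let $a\in\conv(S)\cap\frac1k\mathbb{Z}^n$. If the minimal face $F$ of $\conv(S)$ containing $a$ has dimension $d\geq1$, then
$$|S\cap F|\geq\exp\left(\frac{d}{16k^2(k+1)^2\ln(1+8m(F)/d)}\right).$$
\end{theorem}

\subsection{The VC dimension of cube-ideal set-systems}

A set $I\subseteq[n]$ is \emph{shattered} if the projection of $S$ onto $I$ is $\{0,1\}^I$. The \emph{VC dimension} is the largest size of a shattered set. Theorem~\ref{size} and the Sauer--Shelah lemma show that it is at least $H^{-1}(1-H(1/\lambda)+c/\lambda)\,n$, with $H^{-1}$ taking values in $[0,\frac12]$. This improves [\cite{ACDD}, Theorem 1.6].

Conjecture 1.7 of \cite{ACDD} proposes the much larger bound $(1-2/\lambda)n+1$, which would give $|S|\geq2^{(1-2/\lambda)n+1}$. Even this consequence is false.

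\begin{theorem}[proved in \S\ref{sec:examples}]\label{small}
For every positive multiple $\lambda$ of $4$ and infinitely many $n$, there is a cube-ideal set-system $S\subseteq\{0,1\}^n$ with connectivity $\lambda$ and $|S|=2^{(1-\frac{8}{3\lambda})n+2}$.
\end{theorem}

For the VC dimension itself, changing the constant $2$ does not repair the conjecture.

\begin{theorem}[proved in \S\ref{sec:examples}]\label{vc}
For every integer $\lambda\geq200$ and infinitely many $n$, there is a cube-ideal set-system $S\subseteq\{0,1\}^n$ with connectivity $\lambda$ and VC dimension less than $\frac56n$.
\end{theorem}

This also refutes the weaker bound $(1-H(1/\lambda))n$ on the VC dimension, suggested in \cite{ACDD} as an intermediate step. Thus, as $\lambda\to\infty$, the guaranteed value of $\frac1n\log|S|$ tends to $1$, while the guaranteed ratio of VC dimension to $n$ lies between $\frac12-o(1)$ and $\frac56$.

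We have not determined the optimal exponent for $|S|$. Theorems~\ref{size} and~\ref{small} leave a factor of order $\log\lambda$ in its distance from $1$.

\begin{QU}
Is there a constant $C$ such that $|S|\geq2^{(1-C/\lambda)n}$ for every cube-ideal $S\subseteq\{0,1\}^n$ with connectivity $\lambda\geq 3$? Necessarily $C\geq 8/3$.
\end{QU}

\subsection{Applications to graph theory}

Graphs may have parallel edges. A cut $\delta(U)$ is \emph{odd} if $|U|$ is odd. A \emph{$3$-graph} is a cubic graph in which every odd cut has at least $3$ edges. We call an odd cut with exactly $3$ edges \emph{tight}. For $3$-graphs the logarithm in Theorem~\ref{faces} is bounded. This proves Conjecture 6.7 of \cite{ACDD}, with an explicit constant in place of the conjectural one.

\begin{theorem}[proved in \S\ref{sec:apps}]\label{matchings}
Let $G=(V,E)$ be a $3$-graph, and let $\mathrm{rk}$ be the rank of the incidence vectors of its tight cuts. Then at least $\exp\big((|E|-\mathrm{rk})/10^4\big)$ perfect matchings of $G$ meet every tight cut exactly once.
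\end{theorem}

Esperet et al.~\cite{EKKKN} proved that $3$-graphs have exponentially many perfect matchings, and a recent preprint~\cite{OAI} studies the entropy of random perfect matchings with given marginals. We use neither result.

Next let $G=(V,A,E)$ be a mixed graph with arcs $A$ and undirected edges $E$. A \emph{pseudo dicut} is a cut $\delta(U)$, with $\emptyset\neq U\subsetneq V$, such that no arc of $A$ enters $U$. An orientation of $E$ is \emph{strong} if it makes $G$ strongly connected. The strong orientations form a cube-ideal set-system. For this class the conjectured coefficient $1-2/\lambda$ is correct, and it replaces $1-H(1/\lambda)$ in [\cite{ACDD}, Theorem 1.8].

\begin{theorem}[proved in \S\ref{sec:apps}]\label{orientations}
Suppose every pseudo dicut of $G=(V,A,E)$ has at least $\lambda\geq3$ edges of $E$. Then the set-system of strong orientations has VC dimension at least $(1-2/\lambda)|E|$. In particular, it has at least $2^{(1-2/\lambda)|E|}$ points.
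\end{theorem}

The case $A=\emptyset$, with an extra $+1$, is in \cite{ACDD}.

\section{Cube-ideal set-systems with connectivity at least $3$}\label{sec:size}

In this section we prove Theorem~\ref{size}. Suppose the sphere-covering bound is nearly tight. We first show that a suitable random point of $S$ looks almost uniform on a random set of $(1-H(1/\lambda))n$ coordinates. We then fix slightly fewer coordinates. What remains is a cube-ideal set-system with few points, so it satisfies many GSC inequalities in at most two variables. These contradict the near-uniformity.

In coding terms, cube-ideal set-systems cannot approach the capacity of the erasure channel. The linear ones are the geometrically perfect codes of Kashyap~\cite{Kashyap}, who showed by matroid decomposition that they are not asymptotically good.

We write $\Ent$ for Shannon entropy in bits. Until the end of the section, set
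$$\varepsilon:=1/\lambda,\qquad p:=H(\varepsilon),\qquad \Gamma:=\log|S|-(1-p)n.$$
The first lemma is an entropy form of [\cite{ACDD}, Theorem 1.1].

\begin{LE}\label{coupling}
Let $S\subseteq\{0,1\}^n$ be cube-ideal with connectivity at least $\lambda\geq3$. There are random points $U\in\{0,1\}^n$ and $X\in S$ such that $U$ is uniform, $N:=X\oplus U$ satisfies $\Pr(N_i=1)=\varepsilon$ for all $i$, and
$$0\leq\Delta:=pn-\Ent(N\mid X)\leq\Gamma.$$
In particular, $|S|\geq2^{(1-p)n}$.
\end{LE}
\begin{proof}
A GSC inequality with at least $\lambda$ variables holds on $[\varepsilon,1-\varepsilon]^n$, so this box lies in $\conv(S)$. Given $U$, write the corner of the box nearest to $U$ as a convex combination of points of $S$, and draw $X$ from that combination. Then $\Pr(N_i=1)=\varepsilon$, so $\Ent(N\mid X)\leq pn$. Moreover,
$$n=\Ent(U)\leq\Ent(X)+\Ent(N\mid X)\leq\log|S|+pn-\Delta.\qedhere$$
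\end{proof}

The next lemma adapts the classical comparison of the binary symmetric and erasure channels (see \cite{KM,WZ}) to noise that may depend on the input. When an index set is random, entropies are computed for each fixed value of the set and then averaged.

\begin{LE}\label{erasure}
Take $U,X,N,\Delta$ from Lemma~\ref{coupling}. Let $K\subseteq[n]$ contain each index with probability $1-p$, independently of the other indices and of $(U,X)$. Then
$$\eta:=\E\big[|K|-\Ent(X_K)\big]\leq L\sqrt{2\ln2\cdot\varepsilon n\Delta},\qquad\text{where }L:=\log\frac{1-\varepsilon}{\varepsilon}.$$
\end{LE}
\begin{proof}
For $0\leq k\leq n$ let $\Phi_k:=\E\,\Ent(U_1,\ldots,U_k,X_{K\setminus[k]})+p(n-k)$. Then $\Phi_n=n$ and $\Phi_n-\Phi_0=\eta$. With $W:=(U_1,\ldots,U_{k-1},X_{K\setminus[k]})$, the chain rule gives
\begin{equation}\label{eq:step}
\Phi_k-\Phi_{k-1}=\E\big[\Ent(U_k\mid W)-(1-p)\Ent(X_k\mid W)-p\big].
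\end{equation}
Let $\delta_k:=\Pr(N_k=1\mid X,N_1,\ldots,N_{k-1})$, a random variable with mean $\varepsilon$. Fix $K$ and a value $w$ of $W$, and put
$$a:=\Pr(X_k=1\mid w),\qquad b:=\Pr(U_k=1\mid w),\qquad b^\star:=a(1-\varepsilon)+(1-a)\varepsilon.$$
We have $U_k=X_k+(1-2X_k)N_k$, and both $W$ and $X_k$ are functions of $(X,N_1,\ldots,N_{k-1})$. Hence
$$b-b^\star=\E\big[(1-2X_k)(\delta_k-\varepsilon)\mid w\big].$$
The function $H$ is concave and $b^\star\in[\varepsilon,1-\varepsilon]$, where $|H'|\leq L$. So $H(b)\leq H(b^\star)+L|b-b^\star|$.

Mrs.\ Gerber's lemma~\cite{WZ} states that $H(b^\star)$ is a convex function of $H(a)\in[0,1]$. Its values at $0$ and $1$ are $p$ and $1$, so $H(b^\star)\leq p+(1-p)H(a)$. Therefore \eqref{eq:step} is at most $L\,\E|\delta_k-\varepsilon|$, and
\begin{equation}\label{eq:l1}
\eta\leq L\sum_k\E|\delta_k-\varepsilon|.
\end{equation}

Let $D(\delta\|\varepsilon)$ be the relative entropy of two Bernoulli distributions, in nats. Since $\E\delta_k=\varepsilon$,
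$$\sum_k\E D(\delta_k\|\varepsilon)=\ln2\cdot\sum_k\big(p-\E H(\delta_k)\big)=\ln2\cdot\Delta.$$
For $t\geq0$ we have the standard inequality $\varphi(t):=t\ln t-t+1\geq\frac{3(t-1)^2}{2(t+2)}$. It gives
$$D(\delta\|\varepsilon)=\varepsilon\varphi\Big(\frac\delta\varepsilon\Big)+(1-\varepsilon)\varphi\Big(\frac{1-\delta}{1-\varepsilon}\Big)\geq\frac{3(\delta-\varepsilon)^2}{2(\delta+2\varepsilon)}.$$
By Cauchy--Schwarz,
$$\Big(\sum_k\E|\delta_k-\varepsilon|\Big)^2\leq\sum_k\E\frac{(\delta_k-\varepsilon)^2}{\delta_k+2\varepsilon}\cdot\sum_k\E(\delta_k+2\varepsilon)\leq\frac23\ln2\cdot\Delta\cdot3\varepsilon n.$$
Substituting into \eqref{eq:l1} finishes the proof.
\end{proof}

We need the following known closure property (see \cite{Cuboids}). A \emph{restriction} of $S$ is obtained by fixing the values of some coordinates and then dropping those coordinates.

\begin{LE}\label{minors}
Nonempty restrictions and projections of a cube-ideal set-system are cube-ideal.
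\end{LE}
\begin{proof}
A restriction corresponds to a face of $\conv(S)$. Substituting the fixed values turns each GSC inequality into a GSC inequality or a redundant one.

For a projection, eliminate one variable by the Fourier--Motzkin method. Every new inequality that is not trivially redundant has the form $\ell+\ell'\geq1$, where $\ell,\ell'$ are sums of literals. If two opposite literals occur, it holds on the whole cube. Otherwise delete repeated literals. The resulting GSC inequality is at least as strong on the cube, and it is still valid for the projected $0,1$ points.
\end{proof}

\begin{LE}\label{short}
Let $R\subseteq\{0,1\}^Z$ be nonempty and cube-ideal. There is a family of pairwise disjoint sets of size $1$ or $2$, each the support of a GSC inequality valid for $R$, that covers all but at most $12.25\log|R|$ elements of $Z$.
\end{LE}
\begin{proof}
Take a maximal family of such disjoint supports, and let $Y$ be the uncovered set. The projection of $R$ onto $Y$ is cube-ideal, and by maximality its connectivity is at least $3$. Lemma~\ref{coupling} gives $\log|R|\geq(1-H(1/3))|Y|\geq|Y|/12.25$.
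\end{proof}

We can now prove the main theorem.

\begin{proof}[Proof of Theorem~\ref{size}]
Take $X$ from Lemma~\ref{coupling}. Let $\beta:=1/20$ and $q:=p/(1-\beta)$. Since $p\leq H(1/3)<0.92$, we have $q<1$. Independently of each other and of $(U,X)$, place each index in $A$ with probability $1-q$, in $B$ with probability $\beta q$, and in neither with probability $p$. Then $K:=A\cup B$ is distributed as in Lemma~\ref{erasure}, and
\begin{equation}\label{eq:split}
\eta=\E\big[|A|-\Ent(X_A)\big]+\E\big[|B|-\Ent(X_B\mid X_A)\big].
\end{equation}
Both terms are nonnegative, so each is at most $\eta$.

Let $Z:=[n]\setminus A$, and let $R\subseteq\{0,1\}^Z$ be the restriction of $S$ obtained by fixing the coordinates in $A$ to $X_A$. We first show that $R$ is small. For fixed $A$, let $R_y$ be the restriction corresponding to $X_A=y$. Jensen's inequality gives
$$\Ent(X_A)+\E\log|R|=\sum_y\Pr(X_A=y)\log\frac{|R_y|}{\Pr(X_A=y)}\leq\log|S|.$$
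Averaging over $A$ and using the first term of \eqref{eq:split},
\begin{equation}\label{eq:fibre}
\E\log|R|\leq(1-p)n+\Gamma-(1-q)n+\eta=\beta qn+\Gamma+\eta.
\end{equation}

By Lemma~\ref{minors}, $R$ is cube-ideal. Choose a family for $R$ as in Lemma~\ref{short}, by a rule depending only on $(A,X_A)$. Say it has $m_1$ singletons and $m_2$ pairs. If $s_1$ of the singletons and $s_2$ of the pairs lie in $B$, then, given $X_A$, the vector $X_B$ takes at most $2^{|B|}(1/2)^{s_1}(3/4)^{s_2}$ values. Given $(A,X_A)$, each element of $Z$ lies in $B$ independently with probability $\beta$. The second term of \eqref{eq:split} thus yields
$$\eta\geq\E\big[\beta m_1+\beta^2\log(4/3)\,m_2\big]\geq\frac{\E[m_1+2m_2]}{2000}.$$
By Lemma~\ref{short} and \eqref{eq:fibre}, $\E[m_1+2m_2]\geq qn-12.25(\beta qn+\Gamma+\eta)$. Hence
\begin{equation}\label{eq:final}
2012.25\,\eta+12.25\,\Gamma\geq0.3875\,qn\geq0.4\,pn.
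\end{equation}

Suppose that $\Gamma<10^{-8}\varepsilon n$. Note that $\varepsilon\leq L\varepsilon\leq p$. As $\Delta\leq\Gamma$, Lemma~\ref{erasure} gives
$$\eta\leq1.18\cdot10^{-4}L\varepsilon n\leq1.18\cdot10^{-4}pn.$$
The left side of \eqref{eq:final} is then less than $0.24\,pn$, a contradiction. So $\Gamma\geq10^{-8}n/\lambda$.
\end{proof}

\section{Faces of cube-ideal set-systems}\label{sec:faces}

In this section we prove Theorem~\ref{faces}. As in \cite{ACDD}, we inscribe a section of a cube in the face and apply the Gaussian argument of Barvinok~\cite{Barvinok}, which goes back to Figiel, Lindenstrauss and Milman~\cite{FLM}. The gain comes from measuring lengths with the John ellipsoid of the section, as Barvinok does in his Corollary 1.2, instead of with the norm of $\mathbb{R}^n$.

\begin{LE}\label{sandwich}
Let $Q$ be a bounded intersection of at most $m$ origin-symmetric slabs in a real vector space of dimension $d\geq1$. If a polytope $P$ with $v$ vertices satisfies $\rho Q\subseteq P\subseteq Q$ for some $\rho>0$, then
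$$\ln v\geq\frac{\rho^2d}{16\ln(1+8m/d)}.$$
\end{LE}
\begin{proof}
By John's theorem~\cite{John}, there is a Euclidean structure whose unit ball $B$ satisfies $B\subseteq Q\subseteq\sqrt d\,B$. Each slab can then be written as $|\langle u_i,y\rangle|\leq1$ with $\|u_i\|\leq1$.

Let $g$ be a standard Gaussian vector, and define $t>0$ by $e^{t^2/2}=1+8m/d$. \v{S}id\'ak's lemma~\cite{Sidak} says that the Gaussian measure of an intersection of symmetric slabs is at least the product of their measures. So
$$\Pr(g\in tQ)\geq(1-e^{-t^2/2})^m=\Big(1+\frac d{8m}\Big)^{-m}\geq e^{-d/8}.$$

Talagrand's transportation inequality~\cite{Talagrand} says that a distribution with relative entropy $D$ (in nats) from the standard Gaussian can be coupled with it at mean squared distance at most $2D$. Apply it to the Gaussian conditioned on $tQ$. We obtain a random $Y\in tQ$ with $\E\|g-Y\|^2\leq d/4$. By Cauchy--Schwarz,
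$$\E\langle g,Y\rangle=d-\E\langle g,g-Y\rangle\geq d/2.$$
Now $(\rho/t)Y\in P$, and the vertices of $P$ have norm at most $\sqrt d$. The usual bound on the maximum of $v$ Gaussian variables gives
$$\frac{\rho d}{2t}\leq\E\max_{y\in P}\langle g,y\rangle\leq\sqrt{2d\ln v}.$$
Thus $\ln v\geq\rho^2d/(8t^2)$, as claimed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{faces}]
Let $M$ be the linear span of $F-a$, let $Q:=M\cap[-1,1]^n$, and let $\rho:=\frac1{k(k+1)}$. Then $Q$ is an intersection of at most $m(F)$ slabs in $M$, and $F-a\subseteq Q$.

We check that $a+y\in F$ for every $y\in\rho Q$, extending [\cite{ACDD}, Lemma 3.1]. Valid inequalities that are tight at $a$ remain tight at $a+y$, since $y\in M$. In particular, a literal that vanishes at $a$ vanishes at $a+y$. Any other literal is at least $1/k$ at $a$, so at $a+y$ it keeps at least a fraction $\frac k{k+1}$ of its value. Hence $a+y\in[0,1]^n$. A valid GSC inequality that is not tight at $a$ has left side at least $\frac{k+1}k$ there, so it holds at $a+y$.

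Therefore $\rho Q\subseteq F-a\subseteq Q$. The vertices of $F$ are the points of $S\cap F$, and Lemma~\ref{sandwich} applies.
\end{proof}

\section{Cube-ideal set-systems with small VC dimension}\label{sec:examples}

In this section we prove Theorems~\ref{small} and~\ref{vc}. In both, $\conv(S)$ will be described within the cube by GSC inequalities whose smallest support has size $\lambda$. The connectivity is then exactly $\lambda$. Indeed, $\conv(S)$ contains $[\frac1\lambda,1-\frac1\lambda]^n$, and a GSC inequality with fewer than $\lambda$ variables fails at a corner of this box.

\begin{proof}[Proof of Theorem~\ref{small}]
Write $\lambda=4k$ and take $m\geq3$. Obtain $G$ from $K_{3,m}$ by replacing each edge with a path of $k$ edges. Then $G$ is connected, has girth $\lambda$, and has $n=3km$ edges and $n-2m+3$ vertices.

The graph $K_{3,m}$ has no $K_5$ minor. Otherwise two branch sets would avoid the side of size $3$, so they would be nonadjacent single vertices. Hence its subdivision $G$ has no $K_5$ minor either.

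Let $S$ consist of the incidence vectors of the cuts of $G$, including the empty cut. Barahona and Mahjoub~\cite{BM} proved that for a graph with no $K_5$ minor, $\conv(S)$ is described by $0\leq x\leq\1$ and
$$\sum_{e\in D}(1-x_e)+\sum_{e\in C\setminus D}x_e\geq1\qquad\text{for all cycles $C$ and all $D\subseteq C$ with $|D|$ odd}.$$
So $S$ is cube-ideal with connectivity $\lambda$. Finally, $\log|S|=|V(G)|-1=n-2m+2=(1-\frac8{3\lambda})n+2$.
\end{proof}

Each of these examples violates Conjecture 1.7 of \cite{ACDD}, since the VC dimension is at most $\log|S|$. The smallest is the cut space of $K_{3,3}$. It has $n=9$, $\lambda=4$ and $2^5$ points, whereas the conjecture requires VC dimension at least $5.5$.

For the second construction we remove pairwise nonadjacent subcubes from $\{0,1\}^n$. That this leaves a cube-ideal set-system is known from work on resistant sets (see \cite{CL,ACL}); we include the short argument. Our observation is that there is room for one subcube in every direction.

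\begin{proof}[Proof of Theorem~\ref{vc}]
Let $m:=\lfloor\lambda/5\rfloor$ and $n:=\lambda+m$. For each $\lambda$-subset $I\subseteq[n]$ we choose $z^I\in\{0,1\}^I$ so that
\begin{equation}\label{eq:conflict}
\text{$z^I$ and $z^J$ differ in at least two coordinates of $I\cap J$ whenever $I\neq J$.}
\end{equation}
Choose the vectors one at a time. There are $\binom\lambda j\binom mj$ sets $J$ with $|I\setminus J|=j$. If $z^J$ has already been chosen for such a set, then a uniformly random $z^I$ violates \eqref{eq:conflict} with probability at most $(\lambda+1)2^{j-\lambda}$. Writing $2^j=4^{-j}8^j$, the total probability of failure is at most
$$(\lambda+1)2^{-\lambda}\sum_j\binom\lambda j4^{-j}\binom mj8^j\leq(\lambda+1)\Big(\frac58\Big)^\lambda9^m\leq(\lambda+1)\,0.97^\lambda.$$
This is less than $1$ for $\lambda\geq200$, so a valid choice always exists.

For $x\in[0,1]^n$ let $\ell_I(x):=\sum_{i\in I}|x_i-z^I_i|$, which is a sum of $\lambda$ literals. Define
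$$P:=\{x\in[0,1]^n:\ell_I(x)\geq1\text{ for all }I\},\qquad S:=P\cap\{0,1\}^n.$$
By \eqref{eq:conflict}, $\ell_I+\ell_J\geq2$ on $[0,1]^n$ for $I\neq J$. Hence $P_I:=\{x\in[0,1]^n:\ell_I(x)=1\}$ is contained in $P$. Also $P_I$ is the product of a $0,1$ simplex and a cube, so it is integral.

A vertex of $P$ that lies in some $P_I$ is a vertex of $P_I$. Any other vertex of $P$ is a vertex of $[0,1]^n$. Thus $P=\conv(S)$, and $S$ is cube-ideal with connectivity $\lambda$.

No $\lambda$-set $I$ is shattered, because $z^I$ is missing from the projection onto $I$. So the VC dimension is at most $\lambda-1<\frac56(\lambda+m)$. Cartesian powers of $S$ are cube-ideal with the same connectivity and the same ratio of VC dimension to number of coordinates. This gives infinitely many values of $n$.
\end{proof}

\section{Applications to combinatorial optimization}\label{sec:apps}

\subsection{Perfect matchings in $3$-graphs}

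Let $G=(V,E)$ be a $3$-graph. A \emph{postman set} is an edge set with odd degree at every vertex. By the theorem of Edmonds and Johnson~\cite{EJ}, the edge sets that contain a postman set form a cube-ideal set-system. Its convex hull is described by $0\leq x\leq\1$ and $x(\delta(U))\geq1$ for odd $|U|$ (see [\cite{ACDD}, \S5 and \S6.3]).

Let $F_G$ be the minimal face containing $\frac13\1$. Its vertices are the perfect matchings that meet every tight cut exactly once. It is parallel to the space
$$M_G:=\{y\in\mathbb{R}^E:y(\delta(U))=0\text{ for all tight cuts }\delta(U)\},$$
which has dimension $d(G):=|E|-\mathrm{rk}$. The number $m(G):=m(F_G)$ counts the distinct functionals $y\mapsto y_e$ on $M_G$. We bound it by the standard decomposition along tight cuts.

\begin{LE}\label{distinct}
Every $3$-graph $G$ satisfies $d(G)\geq2$ and $m(G)-3\leq9(d(G)-2)$.
\end{LE}
\begin{proof}
Since $\frac13\1\in F_G$, every edge lies in a matching that is a vertex of $F_G$. Hence
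\begin{equation}\label{eq:onto}
\text{for every $v\in V$, $M_G$ projects onto the plane $\{y\in\mathbb{R}^{\delta(v)}:y(\delta(v))=0\}$.}
\end{equation}
In particular, $d(G)\geq2$. We prove the inequality by induction on $|V|$.

If $d(G)=2$, then the projection in \eqref{eq:onto} is injective. So $F_G$ has exactly three vertices, one for each edge at $v$, and their average is $\frac13\1$. These three matchings partition $E$, and $m(G)=3$. We may therefore assume $d(G)\geq3$.

If every tight cut has the form $\delta(v)$, then $d(G)\geq|E|-|V|=|E|/3$. So $m(G)\leq3d(G)\leq9d(G)-15$.

Otherwise there is a tight cut $\delta(U)$ with $|U|,|V\setminus U|\geq3$. Shrink $V\setminus U$ and $U$, respectively, to obtain smaller $3$-graphs $G_1$ and $G_2$. We claim that $y\in M_G$ if and only if its restrictions lie in $M_{G_1}$ and $M_{G_2}$. Necessity holds because tight cuts of $G_i$ are tight in $G$.

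For sufficiency, take a tight cut $\delta(W)$. After complementing $W$ if necessary, $|U\cap W|$ and $|U\cup W|$ are odd. Let $D$ be the set of edges between $U\setminus W$ and $W\setminus U$. Then
$$\1_{\delta(U)}+\1_{\delta(W)}=\1_{\delta(U\cap W)}+\1_{\delta(U\cup W)}+2\cdot\1_D.$$
Counting edges shows that $D=\emptyset$ and that both cuts on the right are tight. They are cuts of $G_1$ and $G_2$, respectively, so $y(\delta(W))=0$. This proves the claim.

Applying \eqref{eq:onto} at the two shrunk vertices, we get $d(G)=d(G_1)+d(G_2)-2$. It also shows that the three edges of $\delta(U)$ give distinct functionals on each $M_{G_i}$. Edges with equal functionals on $M_{G_i}$ have equal functionals on $M_G$, so $m(G)\leq m(G_1)+m(G_2)-3$. The induction hypothesis finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{matchings}]
Apply Theorem~\ref{faces} to $F_G$ with $k=3$. By Lemma~\ref{distinct}, $m(G)\leq9d(G)$. So the denominator is at most $2304\ln73<10^4$.
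\end{proof}

\subsection{Strong orientations of mixed graphs}

We combine two known results. Let $\mathcal{G}$ be a family of nonempty proper subsets of $V$ that is closed under complements. It is \emph{uncrossable} if, for all $U,W\in\mathcal{G}$, it contains both $U\cap W$ and $U\cup W$, or both $U\setminus W$ and $W\setminus U$.

\begin{theorem}[\cite{WGMV}]\label{wgmv}
Let $(V,E)$ be a graph and let $\mathcal{G}$ be uncrossable. If $x\in[0,1]^E$ satisfies $x(\delta(U))\geq1$ for all $U\in\mathcal{G}$, then some $T\subseteq E$ with $|T|\leq2x(E)$ meets $\delta(U)$ for all $U\in\mathcal{G}$.
\end{theorem}

\begin{theorem}[\cite{BT}]\label{bt}
A mixed graph has a strong orientation if its underlying graph is bridgeless and every nonempty proper vertex set is entered by an arc or crossed by an undirected edge.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{orientations}]
Let $\mathcal{F}$ consist of the nonempty proper subsets of $V$ that no arc of $A$ enters. Let $\mathcal{G}$ consist of these sets and their complements. We check that $\mathcal{G}$ is uncrossable.

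Take $U,W\in\mathcal{G}$. If they are nested, are disjoint, or have union $V$, then the condition holds by closure under complements. Suppose none of these occurs. If both sets lie in $\mathcal{F}$, or both complements do, then $U\cap W,U\cup W\in\mathcal{G}$. Otherwise, say, $U$ and $V\setminus W$ lie in $\mathcal{F}$. Then so do their intersection and union, which gives $U\setminus W,W\setminus U\in\mathcal{G}$.

Theorem~\ref{wgmv} with $x=\frac1\lambda\1$ gives a set $T\subseteq E$ of size at most $2|E|/\lambda$ that meets every pseudo dicut. Orient $E\setminus T$ arbitrarily. Every nonempty proper vertex set is entered by an arc of $A$ or crossed by $T$. The underlying graph is bridgeless, since a bridge would form a pseudo dicut with at most one edge of $E$. By Theorem~\ref{bt}, the chosen orientation extends to a strong one. Hence $E\setminus T$ is shattered.
\end{proof}

\end{document}
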